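\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ext}{\textstyle\bigwedge^{*}\R^n}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inv}{^{-1}}

\title[Cohomology rings of BLD-elliptic spaces]{Push-forward of functions and cohomology rings of BLD-elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the real cohomology ring of a compact geodesic space $X$ embeds into the exterior algebra $\bigwedge^*\R^n$ whenever there is a BLD-map $\R^n\to X$. In particular $\dim H^k(X;\R)\le\binom nk$. This gives the optimal constant in a theorem of Pankka and Soultanis, and removes their assumptions that $X$ is an oriented cohomology manifold and is locally Lipschitz contractible.

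The same conclusion holds for every compact metric space which is the image of $\R^n$ under a quasiregular map, where quasiregularity is defined by the inverse linear dilatation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to extend the sharp cohomological obstruction to quasiregular ellipticity from Riemannian manifolds to metric spaces. Throughout, $n\ge2$. Bonk and Heinonen \cite{BH} bounded the Betti numbers of a closed oriented $n$-manifold receiving a non-constant $K$-quasiregular map from $\R^n$ in terms of $n$ and $K$, and Prywes \cite{Pry} obtained the optimal bound $\binom nk$. Heikkil\"a and Pankka \cite{HP} then proved that, \emph{if a closed, connected and oriented Riemannian $n$-manifold $N$ admits a non-constant quasiregular map $\R^n\to N$, then there is an embedding of graded algebras}
\[
H^*(N;\R)\to\ext .
\]

For non-smooth targets, the closest earlier result concerns BLD-maps. A continuous, open and discrete map is called a \emph{branched cover}. A branched cover $f$ between metric spaces is \emph{$L$-BLD} if the lengths of paths satisfy
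\[
\ell(\gamma)/L\le\ell(f\circ\gamma)\le L\,\ell(\gamma).
\]
Pankka and Soultanis \cite[Theorem 1.1]{PS} proved that $\dim H_k(X)\le C(n,L)$ if $X$ is a compact, geodesic, locally Lipschitz contractible, oriented cohomology manifold admitting an $L$-BLD map from $\R^n$. They asked whether the method of Prywes can be developed in this setting. Our first theorem gives the optimal bound and the ring structure, with no assumption on the local topology of $X$.

\begin{theorem}\label{thm:BLD}
Let $X$ be a compact geodesic metric space admitting a BLD-map $\R^n\to X$. Then there is an embedding of graded algebras $H^*(X;\R)\to\ext$. In particular, for all $k$,
\[
\dim H^k(X;\R)\le\binom nk .
\]
\end{theorem}

Here $H^*$ is Alexander--Spanier, or equivalently \v Cech, cohomology. The torus $\mathbb T^n$ gives equality in every degree. The groups $H_k(X)$ in \cite{PS} are the homology groups of normal metric currents. For the spaces considered there, they are the real singular homology groups \cite[Section 6]{PS}, and singular cohomology agrees with Alexander--Spanier cohomology by local contractibility. Thus we have the following.

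\begin{corollary}
In \cite[Theorem 1.1]{PS}, the constant $C(n,L)$ may be replaced by $\binom nk$.
\end{corollary}

\subsection*{Quasiregular maps into metric spaces}
Theorem \ref{thm:BLD} is a special case of a result in which the target need not carry a measure or any rectifiable paths.

\begin{definition}\label{def:qr}
Let $f\colon\Omega\to(X,d)$ be a continuous map from a domain $\Omega\subset\R^n$. The \emph{inverse dilatation} $H_f^*(x)$ is the infimum of the numbers $\kappa\ge1$ such that
\begin{equation}\label{eq:qr}
d(f(a),f(x))\le d(f(b),f(x))\quad\Longrightarrow\quad|a-x|\le\kappa|b-x|
\end{equation}
for all $a,b$ in some neighborhood of $x$. The map $f$ is \emph{quasiregular} if it is open and $H_f^*$ is finite everywhere and bounded outside a set of measure zero.
\end{definition}

Taking $b=x$ shows that a quasiregular map is discrete. For branched covers into geodesic spaces, $H_f^*$ is the usual inverse linear dilatation. Non-constant quasiregular maps into Riemannian $n$-manifolds, in the classical sense, satisfy Definition \ref{def:qr}; see \cite[Section 4]{MRV}. For a comparison of definitions in metric measure spaces, see Guo and Williams \cite{GW2}.

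\begin{theorem}\label{thm:main}
Let $X$ be a compact connected metric space and let $f\colon\R^n\to X$ be quasiregular. Suppose that $f$ is surjective or, more generally, that $X$ is covered by images of quasiregular maps from domains in $\R^n$. Then there is an embedding of graded algebras
\[
H^*(X;\R)\to\ext .
\]
If $H^n(X;\R)=0$, then moreover
\begin{equation}\label{eq:half}
\dim H^k(X;\R)+\dim H^{n-k}(X;\R)\le\binom nk\qquad\text{for all }k .
\end{equation}
\end{theorem}

Riemannian manifolds are covered by bilipschitz charts, so Theorem \ref{thm:main} contains the theorem of Heikkil\"a and Pankka. Equality holds in \eqref{eq:half} for $\mathbb T^{n-1}\times[0,1]$, which is a BLD image of $\R^n$.

The appendix shows that neither the covering assumption nor openness can be dropped, and that the inverse dilatation cannot be replaced by the ordinary linear dilatation. We do not know whether, for targets of finite Hausdorff $n$-measure, it can be replaced by the one-sided analytic inequality $|Df|^n\le KJ_f$.

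\subsection*{Push-forward of functions}
We use neither currents nor differential forms on $X$. Suppose for simplicity that $f$ is surjective. A theorem of \v Cernavski\u\i\ \cite{Che} provides a local index $i$ for $f$ without any assumption on the target. The associated transfer shows that $X$, or a two-fold branched cover of $X$, satisfies Poincar\'e duality over $\R$.

On this oriented space we consider the functions
\[
\psi^\sharp(y)=\Big(\sum_{x\in f\inv(y)}i(x)|\psi(x)|^n\Big)^{1/n},\qquad\psi\in C_c^1(\R^n).
\]
The main estimate, Theorem \ref{thm:sobolev}, gives
\[
\int_{\R^n}|\eta|^n|\nabla(\psi^\sharp\circ f)|^n\le C\int_{\R^n}(\eta^\sharp\circ f)^n|\nabla\psi|^n ,
\]
with $C$ independent of $\psi$, $\eta$ and the multiplicity of $f$. We use it twice. For fixed $\psi$, the functions $\psi^\sharp$ serve as coordinates on $X$, and the estimate bounds their energy by the counting function $\eta^\sharp$. With the roles exchanged, it shows that the counting function is equidistributed. The embedding then follows from the rescaling argument of \cite{Pry,HP}; see also \cite{Hei} and \cite[Section 2]{MP}.

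The use of push-forwards of functions for equidistribution is taken from \cite{PS}. For quasiregular maps between Euclidean domains, related Sobolev estimates for the multi-valued inverse are due to Soultanis \cite{Sou}. Other borrowed ideas are credited where they are used.

\medskip\noindent
Section \ref{sec:top} contains the topological part of the argument. The Sobolev estimate is proved in Section \ref{sec:push} and equidistribution in Section \ref{sec:equi}. Theorems \ref{thm:BLD} and \ref{thm:main} are proved in Section \ref{sec:proof}.

\section{Preliminaries on branched covers}\label{sec:top}

Cohomology has real coefficients unless $\Z$ is indicated. For open sets $V'\subset V$, we call $H_c^*(V')\to H_c^*(V)$ the \emph{standard homomorphism}. Balls are open, and $\chi_A$ is the characteristic function of a set $A$.

In what follows, $M$ is a disjoint union of finitely many domains of $\R^n$, with the standard orientation and Lebesgue measure, and
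\[
p\colon M\to X
\]
is a surjective branched cover onto a compact connected Hausdorff space. As an open image of $M$, the space $X$ is locally connected and second countable, hence metrizable.

\subsection{Normal domains and the local index}
A precompact domain $U\subset M$ is a \emph{normal domain over $V$} if $V\subset X$ is open and connected and $U$ is a component of $p\inv V$. Then $p\colon U\to V$ is proper and open, hence closed, surjective and finite-to-one. We call $U$ a \emph{normal neighborhood} of $x$ if also $U\cap p\inv p(x)=\{x\}$.

\begin{lemma}\label{lem:normal}
Let $y\in X$, let $K\subset M$ be compact, and let $x_1,\dots,x_q$ be distinct points of $p\inv(y)$, including all those in $K$. For every sufficiently small connected open neighborhood $V$ of $y$, the points $x_k$ have disjoint normal neighborhoods $U_k$ over $V$, and $K\cap p\inv V\subset\bigcup_kU_k$. The sets $U_k$ shrink to $x_k$ as $V$ shrinks to $y$.
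\end{lemma}

\begin{proof}
Take arbitrarily small disjoint balls $B_k$ about $x_k$ whose closures meet the fiber only in $x_k$. Let $V$ avoid the image of the compact set $(K\setminus\bigcup B_k)\cup\bigcup\partial B_k$. Each component of $U_k=B_k\cap p\inv V$ is a normal domain over $V$, and so contains $x_k$.
\end{proof}

\begin{theorem}[\v Cernavski\u\i\ \cite{Che}]\label{thm:che}
A finite-to-one, open and closed continuous map from a connected manifold onto a Hausdorff space has bounded multiplicity, and the points whose fibers have maximal cardinality form an open dense set.
\end{theorem}

Let $\deg U$ be the maximal multiplicity of $p$ on a normal domain $U$. The \emph{local index} $i(x)$ is the minimum of $\deg U$ over the normal neighborhoods $U$ of $x$. For a normal domain $U$ over $V$, we have
\begin{equation}\label{eq:sum}
\sum_{x\in U\cap p\inv(y)}i(x)=\deg U\qquad\text{for all }y\in V .
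\end{equation}
Indeed, over a small neighborhood $V'$ of $y$, the set $U$ splits into normal neighborhoods $U_k$ of the points $x_k\in U\cap p\inv(y)$, with $\deg U_k=i(x_k)$. By Theorem \ref{thm:che}, there is a point of $V'$ over which $p|_U$ and all the maps $p|_{U_k}$ have maximal multiplicity. This gives \eqref{eq:sum}.

By \eqref{eq:sum}, the index is upper semicontinuous, hence locally bounded. The \emph{branch set} $B_p=\{i>1\}$ is closed and nowhere dense, and $p$ is a local homeomorphism outside it. If $U$ is a normal neighborhood of $x$, then a point $z\in U$ with $i(z)=i(x)$ is the only point of $U$ in its fiber. So $p$ is locally injective on each of the $\sigma$-compact sets $\{i=m\}$. Compact nowhere dense subsets of $\R^n$ have dimension at most $n-1$, and the countable sum theorem \cite{HW} gives
\begin{equation}\label{eq:dim}
\dim X\le n\qquad\text{and}\qquad\dim pB_p\le n-1 .
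\end{equation}

A topological open $n$-ball $D\subset V$ is \emph{evenly covered in $U$} if $U\cap p\inv D$ consists of $\deg U$ disjoint domains, the \emph{sheets}, each mapped homeomorphically onto $D$. The set $V\setminus p(U\cap B_p)$ is open and dense in $V$, and has a basis of such balls.

\subsection{Push-forward and transfer}
The \emph{push-forward} of a bounded, compactly supported Borel function $\chi$ on $M$ is
\[
p_\#\chi(y)=\sum_{x\in p\inv(y)}i(x)\chi(x).
\]
It is a bounded Borel function. By Lemma \ref{lem:normal} and \eqref{eq:sum}, it is continuous if $\chi$ is.

The same sum defines a transfer, as for the ramified coverings of Smith \cite{Smi}. Let $A=\Z$ or $\R$, and let $W\subset M$ and $V\supset pW$ be open. By \eqref{eq:sum}, the weighted sum over the fibers is a morphism of sheaves $p_!A_W\to A_V$, where $p_!$ is the direct image with proper supports. The fibers are discrete, so $H_c^*(V;p_!A_W)=H_c^*(W;A)$. We obtain homomorphisms
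\[
t\colon H_c^*(W;A)\to H_c^*(V;A)
\]
which commute with the standard homomorphisms in $W$ and in $V$. If $W$ is a normal domain over $V$, then the composite $A_V\to p_*A_W\to A_V$ is multiplication by $\deg W$, and so
\begin{equation}\label{eq:transfer}
t\circ p^*=\deg W .
\end{equation}

Let $e_W\in H_c^n(W;A)$ be the orientation class of a domain $W\subset M$. For a normal domain $U$ over $V$, set
\[
o_U=t(e_U)\in H_c^n(V).
\]
If $U'\subset U$ are normal domains, the standard homomorphism maps $o_{U'}$ to $o_U$.

\begin{lemma}\label{lem:local}
Let $U$ and $U'$ be normal domains over $V$.
\begin{itemize}
\item[(a)] The class $o_U$ spans $H_c^n(V)$. If $o_U\ne0$, then $(p|_U)^*o_U=(\deg U)e_U$.
\item[(b)] We have $o_{U'}=\pm o_U$.
\item[(c)] Every open neighborhood $V_1$ of a point $y\in X$ contains an open neighborhood $V_0$ of $y$ such that $H_c^k(V_0)\to H_c^k(V_1)$ is zero for $k\ne n$.
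\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:transfer}, $t\colon H_c^*(U)\to H_c^*(V)$ is surjective. If $o_U\ne0$, it is an isomorphism in degree $n$, and $p^*=(\deg U)t\inv$ there. This proves (a).

For (b), take a ball $D$ evenly covered in both $U$ and $U'$. Applying $t$ to the orientation class of a sheet shows that $o_U$ and $o_{U'}$ are both images of generators of $H_c^n(D;\Z)$.

For (c), take $x\in p\inv(y)$, a ball $B\ni x$ with $pB\subset V_1$, and a normal neighborhood $U_0\subset B$ of $x$ over a set $V_0$. The map $H_c^k(U_0)\to H_c^k(V_0)$ is onto, and its composite into $H_c^k(V_1)$ factors through $H_c^k(B)=0$.
\end{proof}

\subsection{Orientation and duality}
We say that $p$ is \emph{oriented} if every homeomorphism $h$ between domains in $M$ with $p\circ h=p$ is sense-preserving.

We use Poincar\'e duality for orientable cohomology manifolds over $\R$ in the following form; see \cite[Chapters I and II]{Bor} or \cite[Sections V.9, V.10 and V.16]{Bre}.

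\begin{theorem}\label{thm:PD}
Let $X$ be a compact, connected, finite-dimensional metrizable space satisfying the conclusion of Lemma \ref{lem:local}(c). Suppose that $X$ has a basis of connected open sets $V$ for which $H_c^n(V)\cong\R$, with generators preserved by the standard homomorphisms between these sets. Then $H^*(X)$ is finite-dimensional and vanishes above degree $n$. The generators have a common image, which spans $H^n(X)\cong\R$. The cup product $H^k(X)\times H^{n-k}(X)\to H^n(X)$ is non-degenerate.
\end{theorem}

\begin{lemma}\label{lem:oriented}
Suppose that $p$ is oriented. Then Theorem \ref{thm:PD} applies to $X$, with the generators $o_U$. Moreover, for a normal domain $U$ over $V$,
\begin{equation}\label{eq:divisible}
(p|_U)^*H_c^n(V;\Z)\subset(\deg U)\,\Z\, e_U .
\end{equation}
\end{lemma}

\begin{proof}
All sheets over an evenly covered ball $D$ induce the same generator of $H_c^n(D;\Z)$. Its image in $H_c^n(V;\Z)$ therefore pulls back to $(\deg U)e_U$. It follows that $o_U\ne0$ and, as in Lemma \ref{lem:local}(b), that $o_U$ depends only on $V$. With Lemma \ref{lem:local} and \eqref{eq:dim}, this verifies the hypotheses of Theorem \ref{thm:PD}.

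The set $S=p(U\cap B_p)$ is closed in $V$, and $H_c^n(S;\Z)=0$ by \eqref{eq:dim}. So $H_c^n(V\setminus S;\Z)\to H_c^n(V;\Z)$ is onto. Since $V\setminus S$ is an $n$-manifold, $H_c^n(V\setminus S;\Z)$ is generated by classes of evenly covered balls. This proves \eqref{eq:divisible}.
\end{proof}

We now reduce the general case to the oriented one. Let $\widetilde M$ be the disjoint union of $M$ and a mirror image of $M$, and let $\iota\colon\widetilde M\to\widetilde M$ be the reflection exchanging the two. Extend $p$ to $\widetilde M$ by $p\circ\iota=p$.

\begin{proposition}\label{prop:cover}
There are a compact Hausdorff space $\widetilde X$ and an oriented surjective branched cover $q\colon\widetilde M\to\widetilde X$ such that $\iota$ descends to an involution of $\widetilde X$, and $p=\pi\circ q$, where $\pi\colon\widetilde X\to X$ is the orbit map of this involution. One of the following holds.
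\begin{enumerate}
\item $\widetilde X$ has two components, each mapped homeomorphically onto $X$.
\item $\widetilde X$ is connected, and $\iota^*=-1$ on $H^n(\widetilde X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\widetilde M$ and a small connected open set $V\ni p(x)$, write $o(x,V)=o_U$, where $U$ is the normal neighborhood of $x$ over $V$. Declare $x\approx x'$ if $p(x)=p(x')$ and $o(x,V)=o(x',V)$ for all sufficiently small $V$.

If this equality fails for one $V$, it fails for all smaller ones. So, by Lemma \ref{lem:local}(b), inequivalent points of one fiber satisfy
\begin{equation}\label{eq:opposite}
o(x,V)=-o(x',V)\ne0
\end{equation}
for all small $V$. Since $o(\iota x,V)=-o(x,V)$, each fiber of $p$ is either one class or two classes exchanged by $\iota$. Let $q\colon\widetilde M\to\widetilde X=\widetilde M/{\approx}$ be the quotient map.

Let $U$ and $U'$ be normal domains over the same set $V$. If a point of $U$ is equivalent to a point of $U'$, then $o_U=o_{U'}$, by the standard homomorphism. Together with \eqref{eq:opposite} and the Hausdorff property of $X$, this shows that the relation $\approx$ is closed.

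Conversely, we claim that, if $o_U=o_{U'}$, then each $z\in U$ is equivalent to a point of $U'$. Suppose not. Over a small neighborhood $V''$ of $p(z)$, the set $U'$ splits into normal neighborhoods $U_k'$ with $o_{U'_k}=-c\ne0$, where $c=o(z,V'')$. By Lemma \ref{lem:local}(a), $c$ pulls back to $-(\deg U'_k)e_{U'_k}$ on $U'_k$. The image of $c$ in $H_c^n(V)$ is $o_U=o_{U'}$. Hence $(p|_{U'})^*o_{U'}=-(\deg U')e_{U'}$, which contradicts Lemma \ref{lem:local}(a).

Applying the claim to small normal neighborhoods of equivalent points, we see that $q$ is open. Since the relation is closed, $\widetilde X$ is Hausdorff. The map $q$ is discrete because $p$ is. There is a compact set $K\subset M$ with $pK=X$, so $\widetilde X=q(K\cup\iota K)$ is compact. The induced map $\pi$ is continuous and open, and its fibers are the orbits of $\iota$.

Let $h$ be a homeomorphism between domains with $q\circ h=q$, and let $z\notin B_p$ be a point of its domain. Then $p$ is injective near $z$ and near $h(z)$, and the equality $o(z,V)=o(h(z),V)$ says that $h$ preserves the orientation at $z$. Thus $q$ is oriented.

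Each component of $\widetilde X$ is open and compact, and so maps onto $X$. Hence either (1) holds or $\widetilde X$ is connected. In the latter case, Lemma \ref{lem:oriented} applies to $q$. Since $\iota$ reverses the orientation of $\widetilde M$, it reverses the generator of $H^n(\widetilde X)$.
\end{proof}

\section{The push-forward of functions by quasiregular maps}\label{sec:push}

From now until Section \ref{sec:final}, we assume that $p$ is oriented and is quasiregular with respect to a continuous pseudometric $d$ on $X$. Thus for each $x\in M$ there is a finite number $\kappa(x)\ge1$ for which $p$ satisfies \eqref{eq:qr} near $x$, and $\kappa\le\kappa_0$ outside a null set $E$. We allow pseudometrics so that this condition passes to the map $q$ of Proposition \ref{prop:cover}.

\subsection{The branch set}
The next proof uses a local form of Newman's theorem, as in \cite{MR}. The idea of applying it to branch sets is due to Guo and Williams \cite{GW1}.

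\begin{lemma}\label{lem:null}
The branch set $B_p$ has measure zero.
\end{lemma}

\begin{proof}
It suffices to show that $F=\{z\in U:i(z)=m\}$ is null for each normal domain $U$ of degree $m\ge2$. Each $z\in F$ is the only point of $U$ in its fiber. By properness, the points of $U\cap p\inv p(a)$ tend to $z$ as $a\to z$. So, by \eqref{eq:qr}, $F$ is the union of the sets $F_k$, $k\ge1$, consisting of those $z\in F$ for which $B(z,1/k)\subset U$ and
\[
|a'-z|\le k|a-z|\qquad\text{for }a\in B(z,1/k)\text{ and }a'\in U\cap p\inv p(a).
\]
These sets are closed in $U$.

Suppose that $z\in F_k$ is a density point of $F_k$. If $r$ is small, every $a\in B(z,r)$ is within $r/(8k+8)$ of a point of $F_k$. Hence $|a'-a|\le r/8$ for all $a'\in U\cap p\inv p(a)$.

Let $V=pB(z,r)$ and $U'=U\cap p\inv V$. Every component of $U'$ maps onto $V$ and so contains $z$. Thus $U'$ is a normal domain of degree $m$. It contains $B(z,r)$, and the fibers of $p|_{U'}$ have diameter at most $r/4$. The barycenter
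\[
\beta(y)=\frac1m\sum_{a\in U'\cap p\inv(y)}i(a)\,a
\]
is a continuous map $V\to\R^n$, and $|\beta(p(a))-a|\le r/4$ for $a\in U'$.

Consequently $\beta\circ p|_{U'}$ is proper and of degree one over $B'=B(z,r/2)$, and $\beta$ is proper over $B'$. The image $c\in H_c^n(V;\Z)$ of $\beta^*e_{B'}$ satisfies $(p|_{U'})^*c=e_{U'}$. This contradicts \eqref{eq:divisible}.
\end{proof}

\subsection{A covering lemma}
The following is a variant of the covering arguments used for the metric definition of quasiconformality; cf.\ \cite{HK,BKR}.

\begin{lemma}\label{lem:covering}
Let $u$ be a continuous function and $\lambda$ a Radon measure on an open set $\Omega\subset\R^n$. Let $\tau\colon\Omega\to[1,\infty)$ satisfy $\tau\le\tau_0$ outside a null set. Suppose that, for each $z\in\Omega$,
\[
\Big(\osc_{B(z,r)}u\Big)^n\le\lambda\big(B(z,\tau(z)r)\big)
\]
for all sufficiently small $r$. Then $u\in W^{1,n}_\loc(\Omega)$, and $|\nabla u|^n\,dx\le C(n,\tau_0)\lambda$ as measures.
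\end{lemma}

\begin{proof}
Fix an open set $G\Subset\Omega$ and $\delta,\varepsilon>0$, and let $\lambda'=\lambda+\delta\,dx$. Let $E_0=G\cap\{\tau\le\tau_0\}$ and $O_0=G$. For $k\ge1$, the set $E_k=G\cap\{\tau_0<\tau\le\tau_0+k\}$ is null; let $O_k\subset G$ be an open set containing it, to be specified below. Put $s_k=10(\tau_0+k)$.

For each $z\in E_k$, $k\ge 0$, there are arbitrarily small $r$ with
\[
\Big(\osc_{B(z,10r)}u\Big)^n\le\lambda'(B(z,s_kr))\le s_k^{n+1}\lambda'(B(z,r)).
\]
Indeed, if the second inequality failed for all small $r$, iteration would give $\lambda'(B(z,r))=O(r^{n+1})$, which is impossible as $\delta>0$. By the $5r$-covering lemma, there are disjoint balls $B_j$ of this kind, with radii $r_j\le\varepsilon$ and $10B_j\subset O_k$, such that the balls $5B_j$ cover $E_k$. Set
\[
g_k=\sum_j\frac{\osc_{10B_j}u}{r_j}\,\chi_{10B_j}.
\]
Bojarski's inequality \cite{Boj} states that $\|\sum a_j\chi_{10B_j}\|_n\le C(n)\|\sum a_j\chi_{B_j}\|_n$ for $a_j\ge0$. It gives
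\[
\|g_k\|_n^n\le C(n)s_k^{n+1}\lambda'(G).
\]
This bound does not depend on $O_k$, and $g_k$ vanishes outside $O_k$. By H\"older's inequality, we may choose the sets $O_k$ so small that $g'=\sum_{k\ge1}g_k$ satisfies $\|g'\|_1\le\varepsilon$.

Let $[x,x+h]\subset G$ be a segment with $|h|>20\varepsilon$. If it meets one of the balls $5B_j$, then it meets $10B_j$ in a segment of length at least $5r_j$. Joining $x$ to $x+h$ by a finite chain of the balls $5B_j$, taken from all the families, we get
\[
|u(x+h)-u(x)|\le|h|\int_0^1(g_0+g')(x+sh)\,ds .
\]
Fix $G'\Subset G$ and a vector $h$ with $0<|h|<\operatorname{dist}(G',\partial G)$, and let $\varepsilon=2^{-l}\to0$. The contribution of $g'$ tends to zero for almost every $x\in G'$. By Fatou's lemma and Minkowski's inequality,
\[
\int_{G'}|u(x+h)-u(x)|^n\,dx\le C(n,\tau_0)|h|^n\lambda'(G).
\]
Since $n>1$, we obtain $u\in W^{1,n}(G)$ and $\int_G|\nabla u|^n\le C(n,\tau_0)\lambda'(G)$. Let $\delta\to0$ and use the regularity of $\lambda$.
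\end{proof}

\subsection{The Sobolev estimate}
For $\psi\in C_c^1(M)$, we define a continuous function on $X$ by
\[
\psi^\sharp=(p_\#|\psi|^n)^{1/n}.
\]
A \emph{weight} is a bounded, non-negative, compactly supported Borel function on $M$.

\begin{theorem}\label{thm:sobolev}
Let $\psi\in C_c^1(M)$. Then $\psi^\sharp\circ p\in W^{1,n}_\loc(M)$ and, for every weight $\chi$,
\[
\int_M\chi\,|\nabla(\psi^\sharp\circ p)|^n\le C(n,\kappa_0)\int_M\big((p_\#\chi)\circ p\big)\,|\nabla\psi|^n .
\]
\end{theorem}

\begin{proof}
Write $u=\psi^\sharp\circ p$, and let $W$ be a precompact open neighborhood of $\spt\psi$. The set $Z=(B_p\cup E)\cap W$ is null by Lemma \ref{lem:null}. Given $\delta>0$, choose open sets $O_j$ with $Z\subset O_j\subset W$ and $\sum_{j\ge1}|O_j|<\delta$, and put
\[
g=(|\nabla\psi|^n+\delta)\chi_W+\sum_{j\ge1}\chi_{O_j}.
\]
Then $g$ is integrable, and $g(a)\to\infty$ as $a$ tends to a point of $Z$. Define
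\[
\lambda(A)=\int_M\#\big(A\cap p\inv p(x)\big)\,g(x)\,dx .
\]
The counting function here is lower semicontinuous for open $A$, hence Borel for Borel $A$, and it is bounded for precompact $A$. So $\lambda$ is a Radon measure.

Fix $z\in M$. Let $y=p(z)$, and let $x_1,\dots,x_q$ be the points of $p\inv(y)\cap\spt\psi$. Write $\kappa_k=\kappa(x_k)$. By Lemma \ref{lem:normal}, there are normal neighborhoods $U_0,U_1,\dots,U_q$ of $z,x_1,\dots,x_q$ over a common set $V$, in which \eqref{eq:qr} holds, such that $U_1,\dots,U_q$ are disjoint and cover $\spt\psi\cap p\inv V$.

For small $r$, let $w$ maximize $d(p(\cdot),y)$ on $\overline B(z,r)$, and let $s$ be the maximum. By \eqref{eq:qr}, $s>0$. For $k\ge1$, choose $b_k\in U_k$ with $p(b_k)=p(w)$, and put $r_k=|b_k-x_k|>0$. By properness, $r_k\to0$ as $r\to0$. We make two observations.

(i) If $a\in U_k$ and $p(a)\in pB(z,r)$, then $|a-x_k|\le\kappa_kr_k$. This is \eqref{eq:qr} at $x_k$, since $d(p(a),y)\le s=d(p(b_k),y)$.

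(ii) If $|a-x_k|<r_k/\kappa_k$, then the fiber of $a$ meets $B(z,2\kappa(z)r)$. Indeed, \eqref{eq:qr} at $x_k$ gives $d(p(a),y)<s$. A point $a_0\in U_0$ with $p(a_0)=p(a)$ therefore satisfies $|a_0-z|\le\kappa(z)|w-z|$, by \eqref{eq:qr} at $z$.

Let $a\in B(z,r)$. The number $u(a)$ is the $\ell^n$-norm of the vector with entries $\psi(a')$, where $a'$ runs over $p\inv p(a)\cap\bigcup_{k\ge1} U_k$ and is repeated $i(a')$ times. By \eqref{eq:sum}, exactly $i(x_k)$ of the entries come from $U_k$. The triangle inequality in $\ell^n$ and (i) give
\[
|u(a)-u(z)|^n\le\sum_{k=1}^qi(x_k)(\kappa_kr_k)^n\sup_{\overline B(x_k,\kappa_kr_k)}|\nabla\psi|^n .
\]
For small $r$, the $k$th term is at most $C(n)\kappa_0^{2n}\int_{B(x_k,r_k/\kappa_k)}g$. If $x_k\notin Z$, this holds because $i(x_k)=1$, $\kappa_k\le\kappa_0$, and $\nabla\psi$ is continuous. If $x_k\in Z$, it holds because $g$ tends to infinity at $x_k$.

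The balls $B(x_k,r_k/\kappa_k)$ are disjoint, so (ii) yields
\[
\Big(\osc_{B(z,r)}u\Big)^n\le C(n,\kappa_0)\,\lambda\big(B(z,2\kappa(z)r)\big).
\]
By Lemma \ref{lem:covering}, $u\in W^{1,n}_\loc(M)$ and
\[
\int_M\chi|\nabla u|^n\le C\int_M\chi\,d\lambda\le C\int_M\big((p_\#\chi)\circ p\big)\,g .
\]
Finally, $p_\#\chi$ is bounded and $g\to|\nabla\psi|^n$ in $L^1$ as $\delta\to0$.
\end{proof}

\section{Equidistribution estimates}\label{sec:equi}

\subsection{Equidistribution of counting functions}
We first compare the averages of $(\eta^\sharp)^n$ over different parts of $X$. The error term is scale invariant.

\begin{proposition}\label{prop:equi}
Let $\rho$ and $\rho'$ be weights with $\int\rho>0$. There is a constant $C$ such that, for all $\eta\in C_c^1(M)$,
\begin{equation}\label{eq:equi}
\int_M\rho'\,(\eta^\sharp\circ p)^n\le C\int_M\rho\,(\eta^\sharp\circ p)^n+C\int_M|\nabla\eta|^n .
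\end{equation}
\end{proposition}

\begin{proof}
Write $\rho'\prec\rho$ if \eqref{eq:equi} holds with some $C$. This relation is transitive. Let $w=\eta^\sharp\circ p$. By Theorem \ref{thm:sobolev}, for each compact $K\subset M$,
\[
\int_K|\nabla w|^n\le C_K\int_M|\nabla\eta|^n .
\]
Suppose that $\rho$ and $\rho'$ are supported in the same component of $M$. The Poincar\'e inequality, in a smooth precompact domain containing both supports, then gives $\rho'\prec\rho$.

Now let $M_1$ and $M_2$ be components with $pM_1\cap pM_2\ne\emptyset$. Choose $\psi\in C_c^1(M_1)$ which is non-zero at a preimage of a point of $pM_2$ and vanishes on the fiber of another point of $pM_2$. Then $\psi^\sharp\circ p$ is not constant on $M_2$. So there is a compact set $K\subset M_2$ for which the weight
\[
\rho_2=\chi_K\min\{1,|\nabla(\psi^\sharp\circ p)|^n\}
\]
has positive integral. Apply Theorem \ref{thm:sobolev} with $\chi=\chi_Kw^n$. Since $p_\#\chi=(\eta^\sharp)^np_\#\chi_K$, we obtain
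\[
\int_M\rho_2w^n\le C\int_M|\nabla\psi|^nw^n ,
\]
with $C$ independent of $\eta$. Thus $\rho_2\prec|\nabla\psi|^n$. By the first step, every weight on $M_2$ is dominated by every weight of positive integral on $M_1$.

The images of the components form a finite open cover of the connected space $X$, and the claim follows.
\end{proof}

\subsection{Energy and degree}\label{sec:energy}
Suppose now that one component of $M$ is $\R^n$, and let $f$ be the restriction of $p$ to it. Let $\A$ be the linear span of the constants and the functions $\psi^\sharp$, $\psi\in C_c^1(M)$. It separates the points of $X$, and $\varphi\circ f\in W^{1,n}_\loc(\R^n)$ for $\varphi\in\A$.

Fix balls $D\Subset D_1\subset\R^n$ such that $p$ is injective on $D_1$. Let $\theta_0\colon\R^n\to\Sn\subset\R^{n+1}$ be a smooth map which sends $D$ onto $\Sn\setminus\{\infty\}$ by a sense-preserving diffeomorphism, and sends the complement of $D$ to the point $\infty$. Define $\theta\colon X\to\Sn$ by
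\[
\theta=\theta_0\circ(p|_D)\inv\ \text{ on }pD,\qquad\theta=\infty\ \text{ elsewhere}.
\]
The coordinates of $\theta$ belong to $\A$. Indeed, each coordinate of $\theta_0$ is a constant plus a difference of non-negative functions $\psi\in C_c^\infty(D_1)$. For these, $\psi^\sharp$ equals $\psi\circ(p|_{D_1})\inv$ on $pD_1$ and vanishes elsewhere.

Fix a non-negative function $\rho\in C_c^\infty(D)$ with $\int\rho=1$, and let $\sigma$ be the smooth $n$-form on $\Sn$ with $\theta_0^*\sigma=\rho\,dx$. The class $\theta^*[\sigma]$ is the image of a generator of $H_c^n(pD)$. By Lemma \ref{lem:oriented}, it spans $H^n(X)$.

\begin{lemma}\label{lem:degree}
For every $\chi\in C_c(\R^n)$,
\[
\int_{\R^n}\chi\,(\theta\circ f)^*\sigma=\int_D\rho\,\big((p_\#\chi)\circ p\big).
\]
In particular, the locally integrable form $(\theta\circ f)^*\sigma$ is non-negative and non-zero.
\end{lemma}

\begin{proof}
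On $\Omega=f\inv(pD)$, consider the continuous map
\[
h=(p|_D)\inv\circ f=(\theta_0|_D)\inv\circ\theta\circ f\colon\Omega\to D .
\]
It belongs to $W^{1,n}_\loc$. The form $(\theta\circ f)^*\sigma$ equals $(\rho\circ h)J_h\,dx$ on $\Omega$ and vanishes elsewhere.

If $U\subset\Omega$ is a normal domain of $p$, then $h\colon U\to hU$ is proper. Its Brouwer degree is $\deg U$, because $p$ is oriented. The degree formula, which extends from smooth maps to continuous $W^{1,n}_\loc$ maps by mollification, gives
\begin{equation}\label{eq:degU}
\int_U\big((\zeta\rho)\circ h\big)J_h=\deg U\int_D\zeta\rho\qquad\text{for }\zeta\in C_c(hU).
\end{equation}

Let $0<\varepsilon<1$. By Lemma \ref{lem:normal}, $\spt\rho$ is covered by finitely many domains $D_j\subset D$ such that $\spt\chi\cap h\inv D_j$ is covered by finitely many disjoint normal domains $U$ over $pD_j$, each meeting $\spt\chi$ and of diameter less than $\varepsilon$. Take a partition of unity $(\zeta_j)$ on $\spt\rho$ subordinate to the domains $D_j$.

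Both sides of the claimed identity split into sums over the pairs $(j,U)$. If $\chi$ is replaced on $U$ by one of its values on $U$, the corresponding terms agree, by \eqref{eq:degU} and \eqref{eq:sum}. Let $K$ be the closed $1$-neighborhood of $\spt\chi$. The total error is at most the modulus of continuity of $\chi$ at $\varepsilon$, multiplied by $\int_K|(\theta\circ f)^*\sigma|+\sup p_\#\chi_K$. Let $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:energy}
Let $\varphi\colon X\to\R^m$ have coordinates in $\A$, and let $F=\varphi\circ f$. There is a constant $C$ such that, for all non-negative $\eta\in C_c^1(\R^n)$,
\[
\int_{\R^n}\eta^n|DF|^n\le C\int_{\R^n}\eta^n\,(\theta\circ f)^*\sigma+C\int_{\R^n}|\nabla\eta|^n .
\]
\end{corollary}

\begin{proof}
It suffices to consider $\varphi=\psi^\sharp$. Theorem \ref{thm:sobolev} with $\chi=\eta^n$ bounds the left side by $C\int_M|\nabla\psi|^n(\eta^\sharp\circ p)^n$. Now apply Proposition \ref{prop:equi} with $\rho'=|\nabla\psi|^n$, and Lemma \ref{lem:degree} with $\chi=\eta^n$.
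\end{proof}

\section{Proof of a non-smooth Heikkil\"a--Pankka theorem}\label{sec:proof}

\subsection{The oriented case}
We keep the assumptions and notation of Section \ref{sec:energy}. We need two standard lemmas. The second is Rickman's hunting lemma; see \cite{BP}.

\begin{lemma}\label{lem:wedge}
Let $B\subset\R^n$ be a ball, and let $k,l\ge1$ with $k+l\le n$. Suppose that weakly closed $k$-forms $\alpha_j$ converge weakly to $\alpha$ in $L^{n/k}(B)$, and that weakly closed $l$-forms $\beta_j$ converge weakly to $\beta$ in $L^{n/l}(B)$. Then $\alpha_j\wedge\beta_j\to\alpha\wedge\beta$ in the sense of distributions.
\end{lemma}

\begin{proof}
By \cite{IL}, there is a bounded linear operator $T$ from $k$-forms in $L^{n/k}(B)$ to $(k-1)$-forms in $W^{1,n/k}(B)$ with $dT\omega=\omega$ for closed $\omega$. By Rellich's theorem, $T\alpha_j\to T\alpha$ in $L^{n/k}$. Since $k/n+l/n\le1$, we have $T\alpha_j\wedge\beta_j\to T\alpha\wedge\beta$ in the sense of distributions. Apply $d$.
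\end{proof}

\begin{lemma}\label{lem:hunt}
Let $\mu$ be a Radon measure on $\R^n$ of infinite mass. There are balls $B_j$ with $\mu(B_j)\to\infty$ and $\mu(2B_j)\le C(n)\mu(B_j)$.
\end{lemma}

\begin{proof}
For a ball $B$ of radius $r$, the ball $2B$ is covered by $c=c(n)$ balls of radius $r/2$ centered in $2B$. If $\mu(2B)>2c\mu(B)$, one of them has measure at least $2\mu(B)$. Suppose that this inequality holds for all balls of measure at least some $A>0$. Iterating, we find balls of unbounded measure inside a bounded set, which is impossible.
\end{proof}

\begin{proposition}\label{prop:oriented}
Under the assumptions of Section \ref{sec:energy}, there is an embedding of graded algebras $H^*(X)\to\ext$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:oriented}, $H^*(X)$ is finite-dimensional and satisfies Poincar\'e duality. The claim is clear if $H^k(X)=0$ for $0<k<n$, so we assume otherwise. Choose a homogeneous basis $c_0=1,c_1,\dots,c_r=\theta^*[\sigma]$, with degrees $k_a$, and write
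\[
c_ac_b=\sum_e m_{ab}^ec_e .
\]
By duality, there are indices $a_0,b_0$ of degrees strictly between $0$ and $n$ such that $c_{a_0}c_{b_0}$ is a non-zero multiple of $c_r$.

\smallskip\noindent\emph{Step 1: representation by smooth forms.}
Since $X$ is compact and metrizable, some sequence in $\A$ separates its points. We take the first $n+1$ terms to be the coordinates of $\theta$, and let $\varphi_m\colon X\to\R^m$ consist of the first $m$ terms. Then $X$ is the inverse limit of the compact sets $\varphi_m(X)$. By the continuity of Alexander--Spanier cohomology and de Rham's theorem, the algebra $H^*(X)$ is the direct limit of the de Rham algebras of the open neighborhoods of these sets.

Only finitely many classes and relations are involved. Hence there are $\varphi=\varphi_m$, an open set $N\supset\varphi(X)$, closed smooth forms $\omega_a$ on $N$ representing $c_a$, and smooth forms $\gamma_{ab}$ on $N$, such that
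\[
\omega_a\wedge\omega_b-\sum_em_{ab}^e\omega_e=d\gamma_{ab}\qquad\text{for }a,b\ge1 .
\]
We may take $\omega_r$ to be the pull-back of $\sigma$ under the radial projection of the first $n+1$ coordinates.

The map $F=\varphi\circ f$ is continuous, belongs to $W^{1,n}_\loc$, and takes values in the compact set $\varphi(X)\subset N$. So $|F^*\omega|\le C_\omega|DF|^k$ for each smooth $k$-form $\omega$ on $N$. By mollification, $dF^*\omega=F^*d\omega$ weakly if $k<n$. Thus $F^*\omega_r=(\theta\circ f)^*\sigma$ and, for $a,b\ge1$ with $k_a+k_b\le n$,
\begin{equation}\label{eq:rel}
F^*\omega_a\wedge F^*\omega_b-\sum_em_{ab}^eF^*\omega_e=dF^*\gamma_{ab}.
\end{equation}

\smallskip\noindent\emph{Step 2: the energy of $F$ is infinite.}
Suppose that $\int|DF|^n<\infty$, and let $F_j(x)=F(jx)$. If $\omega$ has degree $0<k<n$, the forms $F_j^*\omega$ are bounded in $L^{n/k}(\R^n)$ and tend to zero in norm outside each neighborhood of the origin. So they tend weakly to zero.

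By Lemma \ref{lem:wedge} and \eqref{eq:rel} for $(a_0,b_0)$, we get $F_j^*\omega_r\to0$ in the sense of distributions. But $F_j^*\omega_r$ converges to a point mass of size $\int F^*\omega_r$, which is positive by Lemma \ref{lem:degree}. This is a contradiction.

\smallskip\noindent\emph{Step 3: rescaling.}
By Lemma \ref{lem:hunt}, there are maps $F_j(x)=F(x_j+r_jx)$, with $r_j>0$, such that
\[
A_j:=\int_{B(0,1)}|DF_j|^n\to\infty\qquad\text{and}\qquad\int_{B(0,2)}|DF_j|^n\le C(n)A_j .
\]
The forms $\alpha_{a,j}=A_j^{-k_a/n}F_j^*\omega_a$ are bounded in $L^{n/k_a}(B(0,2))$. After passing to a subsequence, they converge weakly to forms $\alpha_a$ whenever $0<k_a<n$.

Let $a,b\ge1$ and $k=k_a+k_b\le n$. Then
\[
\big\|A_j^{-k/n}F_j^*\gamma_{ab}\big\|_{L^{n/(k-1)}(B(0,2))}\le CA_j^{-1/n}\to0 .
\]
Write \eqref{eq:rel} for $F_j$, multiply it by $A_j^{-k/n}$, and apply Lemma \ref{lem:wedge}. The pair $(a_0,b_0)$ shows that $\alpha_{r,j}$ converges in the sense of distributions to a multiple $\alpha_r\in L^1$ of $\alpha_{a_0}\wedge\alpha_{b_0}$. All the pairs together then give
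\begin{equation}\label{eq:limit}
\alpha_a\wedge\alpha_b=\sum_em_{ab}^e\alpha_e\qquad\text{almost everywhere.}
\end{equation}

Fix a non-negative $\eta\in C_c^\infty(B(0,2))$ with $\eta=1$ on $B(0,1)$. The inequality of Corollary \ref{cor:energy} is invariant under translations and dilations, so
\[
1\le C\int\eta^n\alpha_{r,j}+CA_j\inv\int|\nabla\eta|^n .
\]
Letting $j\to\infty$ shows that $\alpha_r\ne0$.

Choose a point $x$ at which all the identities \eqref{eq:limit} hold and $\alpha_r(x)\ne0$. Set $\Phi(1)=1$ and $\Phi(c_a)=\alpha_a(x)$ for $a\ge1$. Products of degree greater than $n$ vanish in both algebras, so $\Phi\colon H^*(X)\to\ext$ is a homomorphism of graded algebras. By Poincar\'e duality, every non-zero graded ideal of $H^*(X)$ contains $c_r$. Hence $\Phi$ is injective.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
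By compactness, finitely many quasiregular maps cover $X$. Together with $f$, they form a surjective branched cover $p\colon M\to X$, where one component of $M$ is $\R^n$. Let $q\colon\widetilde M\to\widetilde X$ and $\pi$ be as in Proposition \ref{prop:cover}. Since $\pi\circ q=p$, the oriented map $q$ is quasiregular with respect to the continuous pseudometric $d(\pi(\cdot),\pi(\cdot))$.

Suppose that $\widetilde X$ has two components. We apply Proposition \ref{prop:oriented} to the restriction of $q$ over the component containing $q(\R^n)$. This component is homeomorphic to $X$, which gives the embedding. In this case $H^n(X)\ne0$.

Suppose that $\widetilde X$ is connected. Then $H^*(\widetilde X)$ embeds into $\ext$ by Proposition \ref{prop:oriented}. The homomorphism $\pi^*$ identifies $H^*(X)$ with the subalgebra of $\iota$-invariant classes \cite[Section II.19]{Bre}, which gives the embedding.

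In this case $\iota^*=-1$ on $H^n(\widetilde X)$, so $H^n(X)=0$. Moreover, Poincar\'e duality pairs the invariant part of $H^{n-k}(\widetilde X)$ with the anti-invariant part of $H^k(\widetilde X)$. Therefore
\[
\dim H^k(X)+\dim H^{n-k}(X)=\dim H^k(\widetilde X)\le\binom nk .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BLD}]
Let $f\colon\R^n\to X$ be $L$-BLD. Luisto's characterization of BLD-maps between complete, locally compact length spaces \cite[Theorem 1.1]{Lui} gives two properties. First, $fB(x,r)\supset B(f(x),r/L)$ for all $x$ and $r$, so $f$ is surjective. Second, for each $x$,
\[
|a-x|/L\le d(f(a),f(x))\le L|a-x|
\]
for all $a$ near $x$, so $H_f^*\le L^2$. Thus Theorem \ref{thm:main} applies.
\end{proof}

\appendix
\section{On the assumptions in Theorem \ref{thm:main}}

\subsubsection*{The covering assumption}
Let $(X,d_0)$ be any closed connected Riemannian $n$-manifold. Let $\theta\colon X\to\Sn$ be a smooth map which sends a ball diffeomorphically onto $\Sn\setminus\{\infty\}$ and the rest of $X$ to $\infty$. The metric
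\[
d(y,y')=d_0(y,y')+|\theta(y)-\theta(y')|^{1/2}
\]
induces the topology of $X$. Let $f\colon\R^n\to X$ be the inverse stereographic projection followed by $\theta\inv$. It is an open embedding, and $d(f(a),f(x))=(c(x)+o(1))|a-x|^{1/2}$ as $a\to x$, with $c(x)>0$. So $H_f^*\equiv1$, while the topology of $X$ is arbitrary.

\subsubsection*{Openness}
Identify $m\ge2$ points of the flat torus $\mathbb T^n$, and give the quotient $X$ its length metric. The natural surjection $f\colon\R^n\to X$ is discrete, preserves lengths, and has $H_f^*\equiv1$. However, $\dim H^1(X)=n+m-1>n$.

\subsubsection*{The linear dilatation}
Let $(X,d_0)$ be the Riemannian product of $\mathbb T^{n-2}$ and a closed oriented surface of genus $g\ge2$, and let $f\colon\R^n\to X$ be a smooth covering map. Put $d=\phi\circ d_0$, where $\phi$ is concave and increasing, and $\phi(t)=1/\log(1/t)$ near $0$. Then, for every $x$,
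\[
\lim_{r\to0}\frac{\max_{|a-x|=r}d(f(a),f(x))}{\min_{|a-x|=r}d(f(a),f(x))}=1 .
\]
So $f$ is a surjective branched cover of linear dilatation $1$, while $\dim H^1(X)=2g+n-2>n$.

\end{document}
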